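\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\F}{\mathbb F}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ball}{\mathcal B}
\newcommand{\Exc}{\mathcal E}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Enc}{Enc}
\DeclareMathOperator{\ord}{ord}

\title{Explicit Rank-Metric Codes of Every Shape Attaining the\\
List Decoding Capacity over Large Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct explicit codes of $m\times n$ matrices whose rate is within $\eps$
of the list decoding capacity of the rank metric. The construction works for every
shape. This includes square matrices, for which no explicit code was known to have
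small lists beyond half the minimum distance.
The field has a characteristic of polynomially many bits, and encoding takes polynomial time.
Once an exponentially small fraction of the codewords is disregarded, every ball contains
at most $\lceil 2/\eps\rceil$ codewords.
Thus an encoder with one private random symbol succeeds with high probability for every
message, even if the error is chosen with full knowledge of the codeword.
If no codeword is disregarded, the list size is still bounded independently of the field size.
The method applies to any error model given by polynomial equations, and we use it to
handle row and column erasures as well. We do not obtain a polynomial-time decoder.
\end{abstract}

\section{Introduction}

Rank-metric codes are the standard tool for error control in random linear network
coding \cite{SKK08}. A Gabidulin code \cite{Del78,Gab85,Roth91} of $m\times n$ matrices,
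$n\le m$, and of rate $R$ corrects errors up to the relative rank $(1-R)/2$.
Interleaving goes further. For $m=sn$, the interpolation decoder of Wachter-Zeh and Zeh
\cite{WZZ14} reaches $\frac{s}{s+1}(1-R)$. It returns a unique result for most errors,
but its worst-case list can be exponentially large.

The limit of list decoding lies beyond both radii. For errors of rank $\tau$, the
capacity is
\begin{equation}\label{eq:cap}
R=\Big(1-\frac{\tau}{m}\Big)\Big(1-\frac{\tau}{n}\Big),
\end{equation}
and random codes approach it with lists of constant size \cite{Ding15,GR18}.
The known explicit codes approach \eqref{eq:cap} only as $n/m\to0$.
For square matrices, \eqref{eq:cap} gives the relative radius $1-\sqrt R$, and
it has been asked whether any explicit code can be list decoded beyond $(1-R)/2$,
see \cite[Section~1.2]{GXYZ24}.

In this paper, we give an explicit code whose rate is within $\eps+o(1)$ of \eqref{eq:cap},
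for every ratio $n/m$. One symbol of each codeword is called its \emph{seed}.
We prove that there is a set $\Exc$ of exceptional seeds, whose size is bounded independently
of the field, such that no ball of radius $\tau$ contains more than $\lceil2/\eps\rceil$
codewords with seeds outside $\Exc$ (Theorem~\ref{thm:main}).
A sender who draws the seed at random therefore obtains a list of constant size at
capacity, with exponentially small failure probability. The error may depend on the
message and on the seed, and the receiver does not know the seed.
To our knowledge, this is the first explicit code with this guarantee for any fixed
positive ratio $n/m$.

The result does not settle the question in its strongest form, for three reasons.
The characteristic of the field must be at least $2^{\mathrm{poly}(mn)}$.
The decoder does not run in polynomial time.
Finally, we cannot name the exceptional seeds, and if they are included, our bound on
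the list size is $4^{mn}$ (Theorem~\ref{thm:worst}).

Section~\ref{sec:prelim} fixes notation and reviews earlier work.
Section~\ref{sec:principle} describes the construction for a general error model and proves
its list size bound. Section~\ref{sec:decoding} applies it to rank errors, and
Section~\ref{sec:erasures} to errors with row and column erasures.
Section~\ref{sec:conclusion} lists the questions that remain.

\section{Preliminaries and Known Approaches}\label{sec:prelim}

\subsection{Definitions and Notations}

Let $\F$ be a finite field with $q$ elements and characteristic $p$, and let $\Omega$ be
its algebraic closure. We write $[a,b]$ for the set of integers from $a$ to $b$.
A rank-metric code is a subset $\mathsf C\subseteq\F^{m\times n}$, where $n\le m$.
We put $N=mn$, so that the rate is $(\log_q|\mathsf C|)/N$.
The ball of radius $\tau<n$ around $Y$ consists of all $X$ with $\rk(Y-X)\le\tau$.

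\begin{lemma}[Upper Bound on the Rate \cite{Ding15}]\label{lem:cap}
For every code $\mathsf C$, some ball of radius $\tau$ contains at least
$\frac14|\mathsf C|\,q^{-(m-\tau)(n-\tau)}$ codewords.
\end{lemma}
\begin{proof}
At least a quarter of all $\tau\times\tau$ matrices are invertible. Any choice of the first
$\tau$ rows and columns with an invertible corner extends to a matrix of rank $\tau$.
A ball therefore has at least $\frac14q^{N-(m-\tau)(n-\tau)}$ elements.
Now average over the centers.
\end{proof}

A \emph{variety} is a Zariski closed subset of some $\Omega^\nu$. Its \emph{degree} is the
sum of the degrees of its irreducible components, so it bounds their number.
We use the following standard facts. For (G1)--(G3), see \cite{Heintz83,HS82}.
\begin{itemize}
\item[(G1)] $\deg(V\cap V')\le\deg V\cdot\deg V'$.
\item[(G2)] The common zero set in $\Omega^\nu$ of any family of polynomials of degree at most
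$d$, where $d\geq 1$, has degree at most $d^\nu$.
\item[(G3)] If the image of an irreducible variety $V$ under a coordinate projection is not
dense, then a non-zero polynomial of degree at most $\deg V$ vanishes on this image.
\item[(G4)] If $V\to V'$ is a morphism and $V$ is irreducible, then every non-empty fiber has
dimension at least $\dim V-\dim V'$.
\item[(G5)] Let $V$ be irreducible of positive dimension, and let finitely many non-zero
rational functions on $V$ be given. Then $V$ contains an irreducible curve of degree at most
$\deg V$ on which these functions are defined and non-zero, and on which the non-constant
ones remain non-constant.
\end{itemize}
For (G5), take a general linear section of dimension one. It is irreducible by Bertini's
theorem \cite{Jou83}, and it passes through two general points of $V$.

Let $\Gamma$ be an irreducible curve of degree at most $\Lambda$. A \emph{place} of $\Gamma$
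is a point of its smooth projective model. This model has genus at most
$(\Lambda-1)(\Lambda-2)/2$. For a non-zero rational function $f$ on $\Gamma$, let $\deg f$ be
its number of poles, counted with multiplicity. This is also its number of zeros, and
$\deg(fg)\le\deg f+\deg g$. There are at most $\Lambda$ places at infinity, and a function
given by a polynomial of total degree $G$ has degree at most $G\Lambda$.
If $f$ is non-constant and $\deg f<p$, then $f$ is not a $p$-th power, and hence
$\mathrm df\ne0$.

\subsection{Roth's Diagonal Codes}

Our codes for rank errors are subcodes of a code from \cite{Roth91} that keeps its
distance over every extension field.

\begin{definition}[Diagonal Code]
Let $\theta_1,\dots,\theta_n\in\F$ be distinct. The code
$\mathsf D[m,n,\tau]$ consists of all $m\times n$ matrices in which every diagonal
$(x_1,\dots,x_s)$ satisfies $\sum_i x_i\theta_i^e=0$ for all $e\in[0,\tau-1]$.
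Here a diagonal is the list of entries $X_{i,j}$ with a fixed value of $j-i$.
\end{definition}

\begin{lemma}[Dimension and Distance \cite{Roth91}]\label{lem:roth}
The code $\mathsf D[m,n,\tau]$ has dimension $(m-\tau)(n-\tau)$. Every non-zero matrix in its
$\Omega$-span has rank greater than $\tau$.
\end{lemma}
\begin{proof}
A diagonal of length $s$ contributes $\max\{s-\tau,0\}$ to the dimension. This is the number
of its positions with $i,j>\tau$. In a non-zero matrix, consider the non-zero diagonal with
the largest $j-i$. It has at least $\tau+1$ non-zero entries. Their rows and columns form a
triangular submatrix with non-zero diagonal.
\end{proof}

\subsection{Known Approaches for List Decoding in the Rank Metric}

\subsubsection*{Algebraic Codes}
Square Gabidulin codes have exponential lists beyond the Johnson radius \cite{WZ13}, and
some of them already just beyond half the minimum distance \cite{RWZ16}.
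Guruswami, Wang and Xing \cite{GWX16} found explicit Gabidulin subcodes that can be list
decoded in polynomial time up to $1-R-\eps$, when $n/m$ is small in terms of $\eps$.
Xing and Yuan \cite{XY18} and Liu, Xing and Yuan \cite{LXY23} decode beyond $(1-R)/2$ for
ratios $n/m$ up to $1/2$ and $2/3$, respectively. These results give efficient decoders and
hold for all codewords, but they do not reach \eqref{eq:cap} at a fixed ratio.

\subsubsection*{Random Codes and Random Errors}
Random codes attain \eqref{eq:cap} for every shape \cite{Ding15,GR18}. Gabidulin codes with
random evaluation points approach $1-R$ as $n/m\to0$ \cite{GXYZ24}. Yuan and Zhu \cite{YZ26}
prove this over every base field with $m=O(n/\eps^2)$. In all these cases, the code is sampled
once, both parties must know the outcome, and no efficient test of the outcome is known.
If the error is uniformly random, the error-trapping codes of \cite{SKK10} attain
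\eqref{eq:cap} efficiently. They fail against errors chosen to avoid the trap.

\subsubsection*{Evasive Sets and Stochastic Encoders}
Dvir, Koll\'ar and Lovett \cite{DKL14} construct large explicit sets that meet every variety of
given dimension and degree in finitely many points. Their bound is exponential in the
dimension. Theorem~\ref{thm:worst} is an instance of their principle, and we regard it as
an observation. Our main result is the passage from an exponential bound to a constant.

The guarantee that we prove is list decoding under the average error criterion, against an
adversary who sees the codeword. Average-error list decoding is studied in
\cite{BNP95,Hughes97}. Explicit stochastic codes at capacity were built in the Hamming metric by
Guruswami and Smith \cite{GS16}, for adversaries who are oblivious or computationally bounded.

Rapidly growing powers of one element are a classical substitute for generic
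constants \cite{BCSS98}. The difficulty here is that a ball may contain codewords with
different seeds, which the adversary can correlate at will. This resembles the tampering
problem of non-malleable codes \cite{DPW18}. We solve it with the bound on unit equations
due to Brownawell and Masser \cite{BM86} and Voloch \cite{Vol85}. The argument is in the spirit
of the theory of anomalous intersections \cite{BMZ07}.

\section{Principle of the Construction}\label{sec:principle}

The construction uses only the dimension of the balls, the degree of their equations and
the number of parameters that describe a center.

\begin{definition}[Error Model]
An \emph{error model} with parameters $(K,a,d,v)$ is a family of polynomials over $\F$ of
degree at most $d$ in the variables $(\mathbf y,\mathbf x)\in\Omega^a\times\Omega^K$.
The \emph{ball} $\Ball_{\mathbf y}\subseteq\Omega^K$ is the set of all $\mathbf x$ at which
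these polynomials vanish. A center $\mathbf y\in\F^a$ is \emph{admissible} if
$\dim\Ball_{\mathbf y}\le v$.
\end{definition}

We append $M$ check symbols to the message, with coefficients that are high powers of
shifts of the seed. The analysis has two steps. First, if a ball contains $\ell$ codewords,
their coefficients satisfy a polynomial equation of bounded degree. Second, the coefficients
of distinct seeds satisfy no such equation along any variety on which all seeds vary.
Some seed must then be one of finitely many constants.

\subsection{Encoding Step}

Fix integers $\ell\ge2$, $B\ge\ell^2$ and $w\ge1$ such that $M:=Bw\le K-2$ and
\begin{equation}\label{eq:slack}
\ell\,\big((B-\ell^2)w-v\big)>a .
\end{equation}
We set
\begin{gather*}
k=K-M-1,\qquad J=k\ell^3,\qquad P=MJ,\\
\Delta=\max\{d,\ell\}^{\,a+\ell K+\ell P},\qquad T=(\Delta+1)^{\ell P},\qquad
t=\lceil\log_2T\rceil,\qquad \lambda=10\,\ell t .
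\end{gather*}
Note that $\ell P\le t$ and $\ell^\ell\le\Delta\le T\le2^t$. There are at most $T$ monomials
of degree at most $\Delta$ in $\ell P$ variables. Throughout this section, we assume
\begin{equation}\label{eq:char}
p>2^{\lambda^{B+1}} .
\end{equation}
In particular, the integers in $[1,P]$ are distinct elements of $\F$.

The checks are divided into $B$ \emph{stages} of $w$ consecutive checks. Check $i\in[1,M]$
owns the indices $\alpha\in[(i-1)J+1,iJ]$, and $b(\alpha)=\lceil i/w\rceil$ is their stage.
Define
\[
D_\alpha=2^{\alpha\lambda^{b(\alpha)}},\qquad A_\alpha(z)=(z-\alpha)^{D_\alpha},
\qquad\forall\alpha\in[1,P],
\]
and put $D_0=1$. If $b(\alpha)=b$, then
\begin{equation}\label{eq:growth}
D_\alpha\ge2^{\lambda^b}D_{\alpha-1}\qquad\text{and}\qquad
\Delta D_\alpha\le2^{2t\lambda^b}.
\end{equation}

For a message $\mathbf u\in\F^k$, let $\mathbf u(\theta)=\sum_{i=0}^{k-1}u_i\theta^i$.
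Let $\phi_1(\mathbf u),\dots,\phi_J(\mathbf u)$ be the values $\mathbf u(\theta)^e$ for
$\theta\in[1,k\ell^2]$ and $e\in[0,\ell-1]$, listed in a fixed order.

\begin{definition}[Seeded Code]\label{def:code}
For a seed $z\in\F$ and a message $\mathbf u\in\F^k$, let
\[
\Enc(z,\mathbf u)=(z,\mathbf u,h_1,\dots,h_M)\in\F^K,\qquad
h_i=\sum_{g=1}^{J}A_{(i-1)J+g}(z)\,\phi_g(\mathbf u).
\]
The code is the set of these $q^{K-M}$ vectors.
\end{definition}

Each $A_\alpha(z)$ is computed by at most $P\lambda^B$ squarings. For fixed $\ell$ and $B$,
encoding therefore takes a number of field operations that is polynomial in $K$, $a$ and $\log d$.

\begin{lemma}[Separation of Messages]\label{lem:features}
For at most $\ell$ distinct messages, the vectors
$(\phi_1(\mathbf u),\dots,\phi_J(\mathbf u))$ are linearly independent.
\end{lemma}
\begin{proof}
Two distinct messages agree at no more than $k-1$ points $\theta$. Hence all the messages take
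distinct values at some $\theta\in[1,k\ell^2]$. The coordinates belonging to this $\theta$ form
a Vandermonde matrix.
\end{proof}

\subsection{Elimination Step}

Let $j\le\ell$, and let $\pi:[1,\ell]\to[1,j]$ be surjective. The map $\pi$ will record which of
$j$ distinct seeds each of $\ell$ codewords uses. We replace the coefficients $A_\alpha(z_l)$ by
new variables $A_{l,\alpha}$, where $l\in[1,j]$ and $\alpha\in[1,P]$.

Let $\mathcal X_\pi$ be the variety of all points
$(\mathbf y,\mathbf x_1,\dots,\mathbf x_\ell,(A_{l,\alpha}))$ such that, for all $s\in[1,\ell]$,
\begin{equation}\label{eq:incidence}
\mathbf x_s\in\Ball_{\mathbf y}\qquad\text{and}\qquad
h_{s,i}=\sum_{g=1}^JA_{\pi(s),(i-1)J+g}\,\phi_g(\mathbf u_s),\quad\forall i\in[1,M].
\end{equation}
Here $\mathbf u_s$ and $h_{s,i}$ are the message and check coordinates of $\mathbf x_s$.
These equations have degree at most $\max\{d,\ell\}$, so $\deg\mathcal X_\pi\le\Delta$ by (G2).

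For a set $I\subseteq[1,B]$ of stages, a \emph{relation on $I$} is a non-zero polynomial $Q$ over
$\Omega$ of degree at most $\Delta$ in the variables $A_{l,\alpha}$ with $b(\alpha)\in I$.
We write $Q^*(z_1,\dots,z_j)$ for the polynomial obtained by substituting
$A_{l,\alpha}=A_\alpha(z_l)$.

\begin{lemma}[A Large List Gives Relations]\label{lem:elim}
Let $\mathbf y$ be admissible, and let $\mathbf x_1,\dots,\mathbf x_\ell\in\Ball_{\mathbf y}$ be
distinct codewords. Suppose that $\mathbf x_s$ has the seed $z_{\pi(s)}$, where $z_1,\dots,z_j$ are
distinct. Let $V$ be an irreducible component of $\mathcal X_\pi$ that contains the point
$(\mathbf y,\mathbf x_1,\dots,\mathbf x_\ell,(A_\alpha(z_l)))$.
Then, for every set $I$ of at least $B-\ell^2$ stages, some relation on $I$ vanishes on $V$.
\end{lemma}
\begin{proof}
The stages in $I$ contain $M'\ge(B-\ell^2)w$ checks. Let $V_1$ be the closure of the image of $V$
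when the variables $A_{l,\alpha}$ with $b(\alpha)\notin I$ are dropped. Let $V_2$ be the closure of
the image when all $A_{l,\alpha}$ are dropped. Both varieties are irreducible.

The fiber of $V_2\to\Omega^a$ over the given $\mathbf y$ is non-empty and lies in
$\Ball_{\mathbf y}^{\,\ell}$. By (G4), $\dim V_2\le a+\ell v$.

Next, consider the fiber of $V_1\to V_2$ over $(\mathbf y,\mathbf x_1,\dots,\mathbf x_\ell)$.
It is non-empty, and its points satisfy the $\ell M'$ equations of \eqref{eq:incidence} that belong
to the stages in $I$. These are linear equations in $jJM'$ unknowns. Equations with different pairs
$(\pi(s),i)$ involve disjoint sets of unknowns. Distinct codewords with the same seed have distinct
messages, so equations with the same pair are independent by Lemma~\ref{lem:features}.
The fiber thus has dimension at most $jJM'-\ell M'$. By (G4) and \eqref{eq:slack},
\[
\dim V_1\le a+\ell v+jJM'-\ell M'<jJM'.
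\]
Hence the projection of $V$ to the $jJM'$ variables of $I$ is not dense, and (G3) applies.
\end{proof}

\subsection{Independence Step}

Call a variety $W\subseteq\Omega^j$ \emph{moving} if it is irreducible and the coordinates
$z_1,\dots,z_j$ are non-constant and pairwise distinct as functions on $W$.
A set $I$ of stages is \emph{free} on $W$ if there is no relation $Q$ on $I$ for which $Q^*$
vanishes on $W$. We show that almost all stages together form a free set.

\begin{example}[Correlated Seeds]
The shifts in $A_\alpha$ are needed. With the coefficients $z^{D_\alpha}$, the line $z_2=2z_1$ would
satisfy the relation $A_{2,\alpha}-2^{D_\alpha}A_{1,\alpha}$ for every $\alpha$.
Even with shifts, some stages can be lost: on the Fermat curve
$(z_1-1)^{D_1}+(z_2-1)^{D_1}=1$, the first stage is not free.
\end{example}

An index $\alpha$ is \emph{degenerate} for a moving variety $W$ if
\begin{equation}\label{eq:product}
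\prod_{l=1}^j(z_l-\alpha)^{e_l}
\end{equation}
is constant on $W$ for some non-zero vector $\mathbf e\in[-\Delta,\Delta]^j$.

\begin{lemma}[Few Degenerate Indices]\label{lem:degenerate}
If $W\subseteq\Omega^j$ is moving and $\deg W<p$, then at most $j(j-1)$ indices are degenerate for $W$.
\end{lemma}
\begin{proof}
By (G5), we may assume that $W$ is a curve. Each $z_l$ has degree less than $p$, so
$f_l=\mathrm dz_l/\mathrm dz_1$ is a non-zero function. Let $\alpha$ be degenerate.
Taking the logarithmic derivative of \eqref{eq:product} and clearing denominators gives
\begin{equation}\label{eq:dlog}
\sum_{l=1}^je_l\,f_l\prod_{l'\ne l}(z_{l'}-\alpha)=0 ,
\end{equation}
and $\mathbf e$ is non-zero modulo $p$ because $\Delta<p$.

We choose points $\xi_1,\dots,\xi_j\in W$, at which all $f_l$ are defined, such that each
\[
G_s(X)=\det\Big(\frac{f_l(\xi_i)}{z_l(\xi_i)-X}\Big)_{i,l\in[1,s]}
\]
is a non-zero rational function of $X$. Start with $G_0=1$. Given $\xi_1,\dots,\xi_{s-1}$, choose $\xi_s$
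such that $f_s(\xi_s)\ne0$ and such that the value $z_s(\xi_s)$ differs from all other values
$z_l(\xi_i)$ with $i\le s$ and from the zeros of $G_{s-1}$. Since $W$ is moving, this excludes only
finitely many points. Only the entry $(s,s)$ has a pole at $X=z_s(\xi_s)$, and its cofactor $G_{s-1}$
does not vanish there. So $G_s\ne0$.

Multiplying row $i$ by $\prod_l(z_l(\xi_i)-X)$ turns $G_j$ into a non-zero polynomial of degree at most
$j(j-1)$. By \eqref{eq:dlog}, every degenerate index is a root of it.
\end{proof}

The variety $W$ may have very high degree, which is an obstacle to bounding unit equations on it.
We therefore approach $W$ from outside, through varieties of small degree.
Each stage that is not free lowers their dimension, and this can happen only $j-1$ times.

\begin{lemma}[Almost All Stages Are Free]\label{lem:free}
Let $j\le\ell$, and let $W\subseteq\Omega^j$ be moving with $\deg W<p$.
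Then some set of more than $B-\ell^2$ stages is free on $W$.
\end{lemma}
\begin{proof}
We go through the stages $b=1,\dots,B$, maintaining a free set $I$ and an irreducible variety
$Z\supseteq W$. Initially, $I=\emptyset$ and $Z=\Omega^j$. Stage $b$ is treated as follows.
\begin{enumerate}
\item If it contains a degenerate index, we skip it.
\item Otherwise, if $I\cup\{b\}$ is free on $W$, we add $b$ to $I$.
\item Otherwise, there is a relation $Q$ on $I\cup\{b\}$ such that $Q^*$ vanishes on $W$. We skip $b$ and
replace $Z$ by an irreducible component of $Z\cap\{Q^*=0\}$ that contains $W$.
\end{enumerate}
We prove by induction on $b$ that in the third case $Q^*$ does not vanish on all of $Z$, so that
$\dim Z$ drops. Since $\dim W\ge1$, this case then occurs at most $j-1$ times.
By Lemma~\ref{lem:degenerate}, at most $j(j-1)+j-1<\ell^2$ stages are skipped, as required.

Suppose that the third case occurs at stage $b$. The current $Z$ results from fewer than $\ell$
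intersections with hypersurfaces from earlier stages. By (G1) and \eqref{eq:growth},
\[
\deg Z\le\Lambda:=2^{2\ell t\lambda^{b-1}}=2^{\lambda^b/5}.
\]
Note that $\Delta\le T\le2^t\le\Lambda^{1/4}$, and that $D_\alpha\ge\Lambda^5D_{\alpha-1}$ for every index
$\alpha$ of stage $b$.

Write $Q=\sum_\mu Q_\mu\,\mu$, where $\mu$ runs over the monomials in the variables of stage $b$ and
each $Q_\mu$ involves only the stages in $I$. Fix $\mu_0$ with $Q_{\mu_0}\ne0$. Since $I$ is free,
$Q_{\mu_0}^*$ does not vanish on all of $W$. Since stage $b$ has no degenerate index, the products
\eqref{eq:product} with $b(\alpha)=b$ and $\mathbf 0\ne\mathbf e\in[-\Delta,\Delta]^j$ are non-constant
on $W$. Both properties pass to $Z\supseteq W$. By (G5), they also hold on an irreducible curve
$\Gamma\subseteq Z$ of degree at most $\Lambda$. In particular, all $z_l$ are non-constant on $\Gamma$.

Each monomial $f$ of $Q$ gives a non-zero function $f^*$ on $\Gamma$. Its zeros and poles lie in the set $S$
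that consists of the places at infinity and the zeros of all $z_l-\alpha$. We have
$|S|\le(\ell P+1)\Lambda\le\Lambda^2$. Moreover, $f^*$ is given by a polynomial of degree at most
$\Delta D_P$, and $\Delta D_P\Lambda<p$ by \eqref{eq:char} and \eqref{eq:growth}.

Consider a set of monomials of $Q$ whose functions are minimally linearly dependent over $\Omega$, and let
$f_1,f_2$ be two of them. Lemma~\ref{lem:unit} in the appendix gives
\begin{equation}\label{eq:small}
\deg(f_1^*/f_2^*)\le T^2\big(|S|+2\Lambda^2\big)\le3\Lambda^3 .
\end{equation}
Suppose that $f_1$ and $f_2$ differ in a variable of stage $b$, and let $\alpha$ be the largest index at which
they differ. Then $b(\alpha)=b$ and
\[
f_1^*/f_2^*=\Big(\prod_{l=1}^j(z_l-\alpha)^{e_l}\Big)^{D_\alpha}\cdot g
\]
for some non-zero $\mathbf e\in[-\Delta,\Delta]^j$. Here $g$ is a product of at most $2\Delta$ factors
$A_{\alpha'}(z_l)^{\pm1}$ with $\alpha'<\alpha$, so $\deg g\le2\Delta\Lambda D_{\alpha-1}$.
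The product in parentheses is non-constant. Therefore
\[
\deg(f_1^*/f_2^*)\ge D_\alpha-2\Delta\Lambda D_{\alpha-1}
\ge(\Lambda^5-2\Lambda^2)D_{\alpha-1}>3\Lambda^3,
\]
which contradicts \eqref{eq:small}.

Group the monomials of $Q$ by their factor $\mu$ from stage $b$. We have shown that every minimal dependency
lies within one group. Hence the spans of the groups form a direct sum of spaces of functions on $\Gamma$.
The component of $Q^*$ in the group of $\mu_0$ is $Q_{\mu_0}^*\mu_0^*\ne0$. Thus $Q^*$ is non-zero on $\Gamma$,
and so it does not vanish on all of $Z$.
\end{proof}

Combining the two steps gives the following theorem.

\begin{theorem}[List Size in an Error Model]\label{thm:general}
Consider an error model with parameters $(K,a,d,v)$, and assume \eqref{eq:slack} and \eqref{eq:char}.
There is a set $\Exc\subseteq\F$ with $|\Exc|\le2^{\lambda^{B+1}/2}$ such that every ball with an admissible
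center contains at most $\ell-1$ codewords of Definition~\ref{def:code} whose seeds lie outside $\Exc$.
\end{theorem}
\begin{proof}
We first define $\Exc$ without reference to any center. Consider a map $\pi$ and an irreducible component $V$ of
$\mathcal X_\pi$. For each set $I$ of stages on which some relation vanishes on $V$, fix one such relation
$Q_{V,I}$. Let $\mathcal W_V\subseteq\Omega^j$ be the common zero set of the polynomials $Q_{V,I}^*$.
By (G2) and \eqref{eq:growth},
\[
\deg\mathcal W_V\le(\Delta D_P)^\ell\le2^{\lambda^{B+1}/5}<p .
\]
For each irreducible component of $\mathcal W_V$ on which some coordinate is constant, choose one such
coordinate. Put its value into $\Exc$ if this value lies in $\F$. There are at most $\ell^\ell\le2^t$ maps $\pi$,
and at most $\Delta\le2^t$ components $V$ for each. Hence
$|\Exc|\le2^{2t+\lambda^{B+1}/5}\le2^{\lambda^{B+1}/2}$.

Now suppose that a ball with an admissible center contains $\ell$ distinct codewords with seeds outside $\Exc$.
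Let $z_1,\dots,z_j$ be the distinct seeds, and take $\pi$ and $V$ as in Lemma~\ref{lem:elim}.
The point $(z_1,\dots,z_j)$ lies in some irreducible component $W$ of $\mathcal W_V$.
No coordinate is constant on $W$, for otherwise one of the seeds would lie in $\Exc$.
No two coordinates coincide on $W$, because they differ at this point. So $W$ is moving.

By Lemma~\ref{lem:free}, some set $I$ of more than $B-\ell^2$ stages is free on $W$.
By Lemma~\ref{lem:elim}, the relation $Q_{V,I}$ exists. By construction, $Q_{V,I}^*$ vanishes on $W$.
This is a contradiction.
\end{proof}

\section{Decoding Approaches}\label{sec:decoding}

We now turn to rank errors. We first bound the number of all codewords in a ball, and then the number of
those with a non-exceptional seed.

\subsection{A List Size Independent of the Field}

\begin{theorem}[Lists of the Diagonal Code]\label{thm:worst}
Let $q\ge n$. For every $Y$, the $\Omega$-span of $\mathsf D[m,n,\tau]$ contains at most $4^N$ matrices $X$
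with $\rk(Y-X)\le\tau$.
\end{theorem}
\begin{proof}
Within the span, these matrices form the variety defined by the minors of order $\tau+1$ of $Y-X$.
The homogeneous parts of degree $\tau+1$ of these equations are, up to sign, the minors of $X$.
By Lemma~\ref{lem:roth}, they have no common zero in the span other than $X=0$.
So the variety has no point at infinity, and it is finite.

It is the intersection of an affine space with a translate of the variety of matrices of rank at most $\tau$.
The latter has degree
\[
\prod_{i=0}^{n-\tau-1}\binom{m+i}{\tau}\Big/\binom{\tau+i}{\tau}\le2^{(m+n)n}\le4^N,
\]
see \cite[Example~14.4.14]{Fulton}. The claim follows from (G1).
\end{proof}

The rate of $\mathsf D[m,n,\tau]$ is exactly \eqref{eq:cap}. By Lemma~\ref{lem:cap}, a linear code with one more
dimension has a list of size at least $q/4$.

\subsection{A Probabilistic Approach with Constant List Size}

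\begin{theorem}[List Decoding at Capacity]\label{thm:main}
Let $0<\eps<1$, $\ell=\lceil2/\eps\rceil+1$ and $B=2\ell^2$. There is a constant $\kappa=O(1/\eps^2)$ with the
following property. Let $\tau<n\le m$ satisfy $(m-\tau)(n-\tau)\ge\eps N+B+2$, and let $\F$ be any finite field
of characteristic $p>2^{N^\kappa}$. Then there is an injective map
\[
\Enc:\F\times\F^k\to\F^{m\times n},\qquad k\ge(m-\tau)(n-\tau)-\eps N-B-1,
\]
computable deterministically with $N^\kappa$ field operations, and there is a set $\Exc\subseteq\F$ with
$|\Exc|\le2^{N^\kappa/2}$, such that every ball of radius $\tau$ contains
\begin{enumerate}
\item at most $\lceil2/\eps\rceil$ codewords $\Enc(z,\mathbf u)$ with $z\notin\Exc$, and
\item at most $4^N$ codewords in total.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $K=(m-\tau)(n-\tau)$. Compute a basis of $\mathsf D[m,n,\tau]$ by Gaussian elimination, and use it to identify
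this code with $\F^K$. The minors of order $\tau+1$ of $Y-X$ define an error model with $a=N$ and $d=\tau+1$.
By Theorem~\ref{thm:worst}, we may take $v=0$, and every center is admissible.

Put $w=\lceil\eps N/B\rceil$, so that $\eps N\le M<\eps N+B\le K-2$. Then
$\ell(B-\ell^2)w=\ell M/2>N$, which is \eqref{eq:slack}. Since $\ell\le N$, the numbers $P$, $t$ and $\lambda$ are bounded
by a fixed power of $N$. Hence $\lambda^{B+1}$ and the cost of encoding are at most $N^\kappa$ for a suitable
$\kappa=O(B)$. The first statement follows from Theorem~\ref{thm:general}, and the second from
Theorem~\ref{thm:worst}.
\end{proof}

The exceptional seeds make up at most a fraction $q^{-1/2}$ of the field. Removing this fraction of the code thus
leaves a code that is list decodable in the usual worst-case sense. The removal can be left to the receiver, as in
the following procedure.

\medskip
\noindent\textbf{Algorithm 1 (Transmission of a message $\mathbf u$).}
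\begin{enumerate}
\item The sender draws $z\in\F$ uniformly and transmits $\Enc(z,\mathbf u)$.
\item Given $Y$, the receiver finds all pairs $(z',\mathbf u')$ with $\rk(Y-\Enc(z',\mathbf u'))\le\tau$.
\item The receiver outputs the messages $\mathbf u'$ of those pairs for which $z'\notin\Exc$.
\end{enumerate}

The output always has at most $\lceil2/\eps\rceil$ entries. For every $\mathbf u$, with probability at least
$1-q^{-1/2}$ over $z$, it contains $\mathbf u$ for \emph{all} errors of rank at most $\tau$ simultaneously.
The set $\Exc$ can be fixed by a finite search, for instance as the lexicographically first smallest set that
satisfies Theorem~\ref{thm:main}. The sender never uses it. We make no claim of efficiency for Steps~2 and~3.

\begin{example}[Decoding Radii]
For square matrices of rate $1/4$, the relative radius grows from $3/8$ for unique decoding to nearly $1/2$.
At rate $1/100$, it grows from $0.495$ to nearly $0.9$. For $m=2n$ and rate $2/7$, the asymptotic radius of
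interleaved decoding is $10/21\approx0.476$, while Theorem~\ref{thm:main} approaches $0.593$.
\end{example}

\section{Error-Erasure Decoding}\label{sec:erasures}

In network coding, the receiver often knows part of the row space or of the column space of the
error \cite{SKK08,WZZ14}. With $\varrho$ row erasures and $\gamma$ column erasures, the error is
\begin{equation}\label{eq:erasure}
Y-X=U\,V'+U'\,V+E,\qquad\rk E\le\tau .
\end{equation}
The matrices $U\in\F^{m\times\varrho}$ and $V\in\F^{\gamma\times n}$ have ranks $\varrho$ and $\gamma$ and are known
to the receiver. The matrices $U'$, $V'$ and $E$ are not.

We assume $\varrho+\tau<m$, $\gamma+\tau<n$ and $\varrho\le n$. In bases adapted to $U$ and $V$,
condition \eqref{eq:erasure} says that a fixed $(m-\varrho)\times(n-\gamma)$ block of $Y-X$ has rank at most $\tau$.
The proof of Lemma~\ref{lem:cap} then shows that the dimension of a code with small lists cannot substantially exceed
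\[
C=(m-\varrho-\tau)(n-\gamma-\tau).
\]

\begin{theorem}[Error-Erasure Decoding at Capacity]\label{thm:erasure}
Let $0<\eps<1$, $\ell=\lceil6/\eps\rceil+1$ and $B=\lceil2\ell^2/\eps\rceil$. There is a constant $\kappa=O(1/\eps^3)$
with the following property. If $C\ge\eps N+B+2$ and $p>2^{N^\kappa}$, then there is an injective map
$\Enc:\F\times\F^k\to\F^{m\times n}$ with $k\ge C-\eps N-B-1$, computable deterministically with $N^\kappa$ field operations,
and there is a set $\Exc$ of at most $2^{N^\kappa/2}$ seeds, such that for all $Y$, $U$ and $V$, at most
$\lceil6/\eps\rceil$ codewords $X$ with seeds outside $\Exc$ satisfy \eqref{eq:erasure}.
\end{theorem}
\begin{proof}
Condition \eqref{eq:erasure} is equivalent to
\[
\rk\begin{pmatrix}Y-X&U\\V&0\end{pmatrix}\le\tau+\varrho+\gamma .
\]
The minors of order $d=\tau+\varrho+\gamma+1$ define an error model with $K=N$ and centers $(Y,U,V)$, so that
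$a=N+m\varrho+\gamma n\le3N$. If $U$ and $V$ have full rank, the block description above shows that the ball has
dimension $v=N-C$.

Put $w=\lceil(v+\eps N)/B\rceil$. Then $v+\eps N\le M<v+\eps N+B\le N-2$, and
\[
(B-\ell^2)w-v\ \ge\ M-\frac{\eps M}{2}-v\ \ge\ \frac{\eps N}{2}.
\]
Since $\ell>6/\eps$, condition \eqref{eq:slack} holds. Apply Theorem~\ref{thm:general}, and estimate $\lambda$ as in the proof of
Theorem~\ref{thm:main}.
\end{proof}

Algorithm~1 carries over with \eqref{eq:erasure} in place of the rank condition.

\section{Conclusion and Outlook}\label{sec:conclusion}

We have constructed explicit rank-metric codes that attain the list decoding capacity for every shape, with and without
erasures. Their lists have size $O(1/\eps)$ once the codewords with an exceptional seed are disregarded.
The proof shows that the check coefficients of different seeds behave almost like independent generic constants,
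however the seeds are correlated.

Three problems remain. The first is to reduce the field size. The second is to find a polynomial-time decoder beyond half the
minimum distance for square matrices. The third is to remove the exceptional set, and this will probably require an argument
specific to the rank metric. Indeed, a version of Theorem~\ref{thm:general} with $\Exc=\emptyset$ and $a=0$ would give two explicit
points of which at least one lies outside a prescribed variety of small dimension. No such construction is known, for example,
for the closure of the set of non-rigid matrices in Valiant's range of parameters.

\section*{Appendix}

The following is a weak form of the theorem of Brownawell and Masser \cite{BM86} and Voloch \cite{Vol85}.
We include their Wronskian argument to make the dependence on the characteristic explicit.

\begin{lemma}[Unit Equation]\label{lem:unit}
Let $\Gamma\subseteq\Omega^j$ be an irreducible curve of degree at most $\Lambda$ on which $z_1$ is non-constant.
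Let $f_1,\dots,f_s$, $s\ge2$, be non-zero functions on $\Gamma$ given by polynomials of degree at most $G$, where $G\ge1$ and
$G\Lambda<p$. Let $S$ be a finite set of places that contains their zeros and poles.
If $f_1,\dots,f_s$ are linearly dependent over $\Omega$, but no proper subfamily is, then
\[
\deg(f_1/f_2)\le s^2\big(|S|+2\Lambda^2\big).
\]
\end{lemma}
\begin{proof}
After scaling by constants, $f_1+\dots+f_s=0$. Since $\deg z_1<p$, we can differentiate with respect to $z_1$.
Let $W_i$ be the Wronskian of the $s-1$ functions other than $f_i$. These Wronskians agree up to sign.

They are also non-zero. To see this, fix a place that is not at infinity. The span of the $s-1$ independent functions has a
basis with distinct orders $o_1,\dots,o_{s-1}$ at this place. These orders lie in $[0,G\Lambda]$, so they are distinct modulo $p$.
With respect to a local parameter, the leading coefficient of the Wronskian is a non-zero multiple of
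$\prod_{i<i'}(o_{i'}-o_i)\ne0$. Changing the variable to $z_1$ multiplies the Wronskian by a non-zero function.

Put $\omega_i=W_i/\prod_{i'\ne i}f_{i'}$. Then $f_1/f_2=\pm\omega_1/\omega_2$. Each $\omega_i$ is a determinant whose rows, indexed
by $e\in[0,s-2]$, have the entries $f_{i'}^{(e)}/f_{i'}$.

For a place $\xi$, let $\delta_\xi=\max\{\ord_\xi(\mathrm dz_1),0\}$. One differentiation lowers the order at $\xi$ by at most
$1+\delta_\xi$. If $\delta_\xi=0$, it maps functions that are regular at $\xi$ to functions that are regular at $\xi$.
Hence $\omega_i$ has a pole of order at most $\frac{s^2}{2}(1+\delta_\xi)$ at $\xi$, and it has no pole there unless $\xi\in S$ or
$\delta_\xi>0$.

The differential $\mathrm dz_1$ has at most $2\Lambda$ poles, counted with multiplicity. If $g$ is the genus, it follows that
$\sum_\xi\delta_\xi\le2g-2+2\Lambda\le\Lambda^2$. Thus $\deg\omega_i\le\frac{s^2}{2}(|S|+2\Lambda^2)$, and the claim follows from
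$\deg(f_1/f_2)\le\deg\omega_1+\deg\omega_2$.
\end{proof}

\end{document}
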